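# Identifiability, Efficiency and Optimal Robust Estimation of Latent Time Series Models from Wavelet Variances

Claude

*Autonomous unpublished manuscript*

## Abstract

The Generalized Method of Wavelet Moments (GMWM) fits a latent time series model by matching about $\log_2 T$ Haar wavelet variances. It has remained unclear (i) whether these numbers identify the model, (ii) how much information they discard, and (iii) whether outliers, non-convex optimization and an unknown number of components can be handled together with optimal accuracy. We answer these questions for sums of white noise, a random walk and any finite number $K$ of positively correlated AR(1) processes.

We first prove that $p$ scales identify a model with $p$ parameters. This settles a conjecture of Guerrier, Molinari, Victoria-Feser and Xu, which we show to be false when negative coefficients are allowed. Our main result is that the weighted distance between wavelet variances is equivalent to the relative $L^2$ distance between spectral densities. The constants depend only on $K$ and on a lower bound for the AR coefficients, and the competing model may have infinitely many components. The GMWM therefore retains a fixed fraction of the Fisher information in every direction, even as components merge, vanish or approach a unit root.

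Finally, we construct an estimator that runs in nearly linear time, solves one linear program and does not use $K$. Its error is minimax optimal on clean data, and optimal up to a factor $\sqrt{\log(1/\varepsilon)}$ when an adversary replaces a fraction $\varepsilon$ of the observations.

## 1 Introduction

Long signals in engineering and the natural sciences are often modelled as sums of simple unobserved processes, such as white noise, first-order autoregressions and a random walk. Their time constants may span many orders of magnitude, and their likelihood is difficult to maximize. The GMWM of Guerrier et al. (2013) avoids the likelihood. It reduces a series of length $T$ to its Haar Wavelet Variances (WV) at dyadic scales and fits the model to these. Guerrier et al. (2020) made the reduction resistant to outliers. Their aim was a single procedure that copes with contamination, computational cost and model choice.

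The approach rests on the premise that the WV is an adequate summary of the model. Three parts of this premise have been open.

(i) *Identifiability.* The asymptotic theory assumes that the parameters are determined by the WV. For sums of $K$ AR(1) processes, Guerrier et al. (2020, Appendix D) report a determinant calculation for $K\le4$ and conjecture the general case.

(ii) *Information.* Identifiability does not limit the loss of efficiency. The loss could be unbounded near the degenerate configurations that are common in applications, with nearly equal time constants, weak components or roots close to one.

(iii) *Estimation.* The GMWM objective is not convex, and it requires $K$ to be chosen. Moreover, a fraction $\varepsilon$ of outliers can corrupt every wavelet coefficient at a scale longer than $1/\varepsilon$.

This paper resolves the three issues for positively correlated components. Theorem 2.1 gives identifiability for every $K$. Theorem 2.2, the main result, bounds the difference between two spectral densities linearly in the difference between their WV. Only one of the two models needs to have finitely many components.

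That asymmetry allows us to fit the WV over the convex cone of all latent models. For $K$ components, the resulting estimator $\hat f$ of the spectral density satisfies

$$
\Big|\log\frac{\hat f(\lambda)}{f(\lambda)}\Big|\;\le\;\frac{C_*}{\sqrt\lambda}\Big(\sqrt{\frac{\log\log T}{T}}+\varepsilon\sqrt{\log(1/\varepsilon)}\Big)\qquad\text{for all }0<\lambda\le\pi
$$

with high probability. No bound is placed on the variances of the components, on their separation, or on their distance from a unit root.

The proofs use the following structure. The cumulated WV are values of one function whose third difference is a Laplace transform of the mixing measure. When a measure is negative at only $K$ points, its Laplace transform can be extrapolated as stably as a polynomial of degree $2K$, wherever those points lie.

Section 2 studies the information in the WV. Section 3 introduces a robust first-step estimator, and Section 4 presents the convex second step and the lower bounds. Appendix A reviews related work, and Appendices B to E contain the proofs.

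## 2 Wavelet Variance of Latent Models

Let $(X_t)$ have stationary increments. For $j\ge1$ and $n=2^{j-1}$, the Haar wavelet coefficients and the WV are

$$
W_{j,t}:=2^{-j}\Big(\sum_{l=0}^{n-1}X_{t-l}-\sum_{l=n}^{2n-1}X_{t-l}\Big),\qquad \nu_j^2:=\mathbb E[W_{j,t}^2].
$$

We say that $(X_t)$ has spectral density $f$ if every finite combination $\sum c_tX_t$ with $\sum c_t=0$ has mean zero and variance $\pi^{-1}\int_0^\pi|\sum c_te^{it\lambda}|^2f(\lambda)\,d\lambda$. In that case

$$
\nu_j^2=\frac1\pi\int_0^\pi G_j(\lambda)f(\lambda)\,d\lambda,\qquad G_j(\lambda):=\frac{\sin^4(n\lambda/2)}{n^2\sin^2(\lambda/2)}.
$$

A *mixing measure* is a finite, nonzero, nonnegative measure $m$ on $[0,1]$. It defines the latent model with spectral density

$$
f_m(\lambda):=\int f_\rho(\lambda)\,m(d\rho),\qquad f_\rho(\lambda):=\frac{1+\rho}{|1-\rho e^{i\lambda}|^2}. \tag{2.1}
$$

An atom of mass $\upsilon^2/(1+\rho)$ at $\rho\in(0,1)$ is an AR(1) component with innovation variance $\upsilon^2$. An atom at $0$ is white noise. An atom of mass $\gamma^2/2$ at $1$ is a random walk with innovation variance $\gamma^2$. We write $\nu_j^2(m)$ for the WV. Both $f_m$ and $\nu_j^2(m)$ are linear in $m$, and we use the same notation for signed measures.

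### 2.1 Identifiability

In this subsection we also allow the two other components of the standard sensor model. These are quantization noise, which is the first difference of a white noise with variance $Q^2$, and a drift $\omega t$ with $\omega>0$.

**Theorem 2.1.** *Consider the sum of $K$ independent AR(1) processes, with $0<\rho_1<\dots<\rho_K<1$ and positive variances, and of any fixed selection among white noise, quantization noise, random walk and drift. Let $p$ be the number of parameters. Put $J=p$, or $J=p+1$ if the drift is selected without the random walk. Then the map from the parameters to $(\nu_1^2,\dots,\nu_J^2)$ is injective, and its Jacobian has rank $p$ everywhere.*

This verifies the identifiability and rank conditions (C7) and (C10) of Guerrier et al. (2020) for these models. The next result shows why positivity and a finite $K$ are needed.

**Proposition 2.1.**

*(a) If coefficients in $(-1,1)$ are allowed, then for every $K\ge3$ there is a continuum of distinct sums of $K$ AR(1) processes with the same WV at all scales.*

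*(b) If a mixing measure dominates a positive multiple of Lebesgue measure on some interval, then another mixing measure has the same WV at all scales.*

By part (a), the determinant formula in Appendix D of Guerrier et al. (2020) cannot hold on the whole parameter space considered there. Part (b) applies, for example, to flicker noise. Both results of this subsection are proved in Appendix B.

### 2.2 Stability and Efficiency

Fix $K\ge1$ and $\rho_0\in(0,1/2]$, and consider the following condition.

**(C1)** The mixing measure $m$ is carried by the point $0$ and at most $K$ points of $[\rho_0,1]$.

Throughout, $c$ and $C$ denote positive absolute constants, and $C_*$ denotes a constant that depends only on $K$ and $\rho_0$. Their values may change from line to line.

**Theorem 2.2.** *Let $m$ satisfy (C1), and let $m'$ be any mixing measure. Then, for all $0<\lambda\le\pi$,*

$$
|f_{m'}(\lambda)-f_m(\lambda)|\le C_*\sum_{j\ge1}\min\{1,(2^j\lambda)^{-3}\}\;2^j\,|\nu_j^2(m')-\nu_j^2(m)|. \tag{2.2}
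$$

*Moreover,*

$$
\frac1{C_*}\int_0^\pi\Big(\frac{f_{m'}}{f_m}-1\Big)^2d\lambda\;\le\;\sum_{j\ge1}2^{-j}\Big(\frac{\nu_j^2(m')}{\nu_j^2(m)}-1\Big)^2\;\le\;C\int_0^\pi\Big(\frac{f_{m'}}{f_m}-1\Big)^2d\lambda. \tag{2.3}
$$

The proof is in Appendix C. Up to the factor $1/(4\pi)$, the integral in (2.3) is the quadratic approximation to the Kullback–Leibler divergence per observation between the two Gaussian models. The sum is the population GMWM objective with weights $2^{-j}\nu_j^{-4}$.

To express this as a statement about efficiency, let $\theta$ parametrize a model as in Theorem 2.1, without quantization noise or drift. Let

$$
\mathcal I(\theta):=\frac1{2\pi}\int_0^\pi\nabla\log f_\theta\,(\nabla\log f_\theta)^\intercal\,d\lambda
$$

be the Fisher information per observation. For $J$ scales, let $A$ be the Jacobian of the WV and let $\Omega:=\operatorname{diag}(2^{-j}\nu_j^{-4})$. Let $V$ be the asymptotic covariance of the standard WV estimator (Percival, 1995) for Gaussian data. The asymptotic covariance of the GMWM is

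$$
\Xi_J(\theta)=(A^\intercal\Omega A)^{-1}A^\intercal\Omega V\Omega A\,(A^\intercal\Omega A)^{-1}.
$$

**Corollary 2.1.** *For every such $\theta$ with $\rho_1>\rho_0$, and all sufficiently large $J$, we have $\Xi_J(\theta)\preceq C_*\,\mathcal I(\theta)^{-1}$.*

The number of scales needed depends on $\theta$, but the constant does not.

**Remark 2.1.** The constant in (2.2) cannot be independent of $K$, by Proposition 2.1(b). For $K\ge4$ it cannot be independent of $\rho_0$ either, because dyadic scales do not resolve several components that are all nearly white. Appendix C.4 verifies both claims.

## 3 Robust Wavelet Variance

We now observe $Z_1,\dots,Z_T$ under the following conditions.

**(C2)** The process $(X_t)$ is Gaussian with spectral density $f_m$, for some mixing measure $m$.

**(C3)** We have $Z_t=X_t$ at all but at most $\varepsilon T$ times. These times and the values observed at them may depend on $(X_t)$ in any way.

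We treat $\varepsilon$ as a known upper bound with $\varepsilon\ge1/T$, so that clean data are covered by $\varepsilon=1/T$. Put

$$
\delta:=\sqrt{\frac{\log\log T}{T}}+\varepsilon\sqrt{\log(1/\varepsilon)},\qquad L:=c_1\sqrt{\log(1/\varepsilon)},
$$

and let $J$ be the largest integer with $2^J\delta^2\le c_0$. The absolute constants $c_1$ (large) and $c_0$ (small) are fixed in the proofs.

One large outlier in every $2^j$ observations spoils every coefficient $W_{j,t}$. We therefore clip the observations before filtering them. For $j=1,\dots,J$ in turn, we proceed as follows.

1. Divide the sample into $M=\lfloor T/2^j\rfloor$ consecutive pairs of blocks, each block having length $2^{j-1}$.
2. Clip each observation to within $\kappa_j$ of the median of its block, where $\kappa_1:=0$ and $\kappa_j:=L\,2^{j/2}\hat\nu_{j-1}$ for $j\ge2$.
3. Let $\widetilde W_i$ be half the difference between the means of the two clipped blocks in pair $i$.
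4. With $\chi(x):=\min(x^2,1)$ and $\xi\sim\mathcal N(0,1)$, define

$$
\hat\nu_j:=\sup\Big\{\nu>0:\ \frac1M\sum_{i=1}^M\chi(\widetilde W_i/\nu)\ge\mathbb E\chi(\xi)\Big\},\qquad \sup\emptyset:=0.
$$

The last step is Proposal 2 of Huber (1964), which Guerrier et al. (2020) apply to the unclipped coefficients.

**Theorem 3.1.** *There are absolute constants $\varepsilon_0$, $T_0$ and $C$ such that the following holds. Under (C2) and (C3), with $\varepsilon\le\varepsilon_0$ and $T\ge T_0$, with probability at least $1-\varepsilon-1/\log T$,*

$$
|\hat\nu_j/\nu_j-1|\le C\,2^{j/2}\delta\le\tfrac14\qquad\text{for all }j\le J.
$$

The proof is in Appendix D. In large samples this estimator is informative up to scales of order $\varepsilon^{-2}/\log(1/\varepsilon)$, whereas the unclipped coefficients can all be corrupted at scale $1/\varepsilon$.

## 4 Convex Generalized Method of Wavelet Moments

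For a mixing measure $m'$, define

$$
R(m'):=\max_{j\le J}\,2^{-j/2}\Big|\frac{\nu_j^2(m')}{\hat\nu_j^2}-1\Big|.
$$

Let $\hat m$ be any mixing measure with $R(\hat m)\le\inf R+\delta$, and put $\hat f:=f_{\hat m}$. If some $\hat\nu_j$ is zero, choose $\hat m$ arbitrarily. Since the WV is linear in the mixing measure, minimizing $R$ is a linear program. The procedure uses neither $K$ nor $\rho_0$.

At frequency $\lambda$, a series of length $T$ contains about $T\lambda$ cycles. This motivates the loss

$$
\mathcal L(g,f):=\sup_{0<\lambda\le\pi}\sqrt\lambda\,\Big|\log\frac{g(\lambda)}{f(\lambda)}\Big|.
$$

**Theorem 4.1.** *Under (C1) to (C3), with $\varepsilon\le\varepsilon_0$ and $T\ge T_0$, with probability at least $1-\varepsilon-1/\log T$,*

$$
\mathcal L(\hat f,f_m)\le C_*\Big(\sqrt{\frac{\log\log T}{T}}+\varepsilon\sqrt{\log(1/\varepsilon)}\Big).
$$

The following lower bounds apply to every estimator based on the whole sample. They already hold for white noise plus one AR(1) process with coefficient at least $1/2$.

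**Theorem 4.2.** *Let $T\ge T_0$ and $0\le\varepsilon\le\varepsilon_0$, and let $\tilde f$ be any estimator.*

*(a) For each $\lambda\in(0,\pi]$, there is a law satisfying (C1) to (C3) under which, with probability at least $1/4$,*

$$
\big|\log(\tilde f(\lambda)/f_m(\lambda))\big|\ge c\min\{1,(T^{-1/2}+\varepsilon)/\sqrt\lambda\}.
$$

*(b) There is a law satisfying (C1) to (C3) under which, with probability at least $1/4$,*

$$
\mathcal L(\tilde f,f_m)\ge c\big(\sqrt{\log\log T/T}+\varepsilon\big).
$$

Both theorems are proved in Appendix E. Part (a) shows that the factor $1/\sqrt\lambda$ is unavoidable at each frequency. Part (b) shows that, on clean data, $\hat f$ attains the minimax rate, including the iterated logarithm.

### 4.1 Discussion: Practical Properties and Limitations

The first step takes $O(T\log T)$ operations. In the second step, the measure can be restricted to the grid consisting of $1$ and the points $1-e^{-i/\sqrt T}$, $0\le i\le\lceil2\sqrt T\log T\rceil$. Indeed, $|\partial_\rho\log f_\rho(\lambda)|\le C/(1-\rho+\lambda)$. Rounding the true measure to this grid therefore changes each $\nu_j^2$, $j\le J$, by a relative amount $O(T^{-1/2})$, which does not affect the proof of Theorem 4.1.

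The program then has $O(\log T)$ constraints and $O(\sqrt T\log T)$ variables, so the total cost is nearly linear in $T$. By Carathéodory's theorem, the solution can be taken to have at most $J$ atoms. The output is thus an ordinary finite state-space model, obtained without starting values or a search over model orders.

The results have limitations. The constants given by our proof grow quickly with $K$ and $1/\rho_0$, and we do not report numerical experiments. Quantization noise and drift are covered only by Theorem 2.1. We do not know whether the factor $\sqrt{\log(1/\varepsilon)}$ can be removed at the same computational cost.

## A Short Literature Review

Identifiability through the WV is discussed by Guerrier et al. (2013), Guerrier and Molinari (2016) and Guerrier et al. (2020). Greenhall (1998) showed that the Allan variance does not determine a general continuous-time spectrum. Proposition 2.1(b) is a related ambiguity within the class (2.1). We are not aware of an earlier comparison of the WV with the Fisher information that is uniform over latent models.

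Robust WV estimation is studied by Mondal and Percival (2012), Guerrier et al. (2020) and Lakmini and Vidakovic (2026). Muler et al. (2009) treat ARMA models of given order. Under adversarial corruption, Chen et al. (2022) study filtering with known dynamics, and Ruwanpathirana and Tyagi (2026) study stable vector autoregressions whose state is observed.

Fitting over the cone of AR(1) mixtures appears in Berg and Song (2023), who project empirical autocovariances of reversible Markov chains. Projection onto a moment space is also the basis of the denoised method of moments of Wu and Yang (2020).

Our use of interpolants that touch the atoms of a measure comes from the Chebyshev–Markov theory (Karlin and Studden, 1966). It is also used in the recovery of positive measures (de Castro and Gamboa, 2012; Schiebinger et al., 2018). The coefficient bound in Lemma C.1 is a comparison inequality of the kind developed for Müntz systems by Borwein and Erdélyi (1995). The contribution here is to connect these tools to the Haar WV and to obtain bounds that are uniform over all time scales.

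## B Identifiability

### B.1 Cumulated Wavelet Variances

Define

$$
\Gamma(k):=\tfrac12\mathbb E(X_k-X_0)^2,\qquad d(k):=\Gamma(k+1)-\Gamma(k),
$$

$$
S(n):=\sum_{k=1}^{n-1}(n-k)\Gamma(k)=\sum_{k=0}^{n-2}\binom{n-k}{2}d(k).
$$

The empirical variance of $n$ consecutive observations, with divisor $n$, has expectation $2S(n)/n^2$. The empirical variance of a block of length $2^j$ equals the average of those of its two halves plus the square of its Haar coefficient. Writing $\Delta$ for the forward difference, we obtain

$$
S(2^j)=\frac{4^j}{2}\sum_{i=1}^j\nu_i^2\quad(j\ge0),\qquad \Delta^3S(k)=d(k+1)\quad(k\ge0). \tag{B.1}
$$

For the model (2.1), $d(k)=\int\rho^k\,m(d\rho)$ with $0^0=1$. For a unit atom at $\rho\ne1$, summation gives $S(n)=S_\rho(n)$, where

$$
S_\rho(x):=\frac{\rho^{x+1}-1-(x+1)(\rho-1)-\binom{x+1}{2}(\rho-1)^2}{(\rho-1)^3}. \tag{B.2}
$$

This also holds for negative $\rho$ at integer $x$. For $\rho\in(0,1)$, the function $S_\rho$ is defined on $\mathbb R$ and vanishes at $-1$, $0$ and $1$. At positive integers, the other components contribute the following polynomials.

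| Component | Contribution to $S(x)$ | Zeros among $-1,0,1$ |
|---|---|---|
| White noise | $\sigma^2x(x-1)/2$ | $0,\ 1$ |
| Quantization noise | $Q^2(x^2-1)$ | $-1,\ 1$ |
| Random walk | $\gamma^2(x^3-x)/12$ | $-1,\ 0,\ 1$ |
| Drift | $\omega^2x^2(x^2-1)/24$ | $-1,\ 0,\ 1$ |

### B.2 Proof of Theorem 2.1

We use the classical bound on zeros of exponential polynomials (Pólya and Szegő, 1976, Part V). If the $\alpha_k$ are distinct real numbers and the $P_k$ are nonzero real polynomials, then $\sum_kP_k(x)e^{\alpha_kx}$ has at most $\sum_k(\deg P_k+1)-1$ real zeros.

Let $a\in\{0,1,2\}$ count how many of white noise and quantization noise are selected. Let $b=2$ if the drift is selected, $b=1$ if the random walk is selected without it, and $b=0$ otherwise. Then $J=2K+a+b$.

Suppose that two parameter values have the same first $J$ wavelet variances, and let $F$ be the difference of their functions $S$, extended to $\mathbb R$ as above. The function $F$ is a combination of at most $2K$ exponentials and a polynomial of degree at most $2+b$. Unless it is identically zero, it has at most $2K+2+b$ real zeros.

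By (B.1), $F$ vanishes at $1,2,4,\dots,2^J$. It also vanishes at $2-a$ of the points $-1$ and $0$. This gives $J+3-a=2K+3+b$ zeros, so $F\equiv0$.

The exponential terms now show that the AR coefficients and their masses agree. The four polynomials in the table are linearly independent, so the other parameters agree too.

For the Jacobian, let $F$ be the derivative of $S$ in a direction along which the first $J$ wavelet variances have derivative zero. It has the form $\sum_{k\le K}(\beta_k+\beta_k'x)\rho_k^x$ plus a polynomial of degree at most $2+b$, and it has the same zeros. Hence $F\equiv0$. The coefficients $\beta_k'$ force the variations of the $\rho_k$ to vanish, and the $\beta_k$ then do the same for the masses. The polynomial part accounts for the remaining parameters. ∎

### B.3 Proof of Proposition 2.1

(a) For $\rho\in(0,1)$ and $\beta>0$, put masses $\beta(1-\rho)^3$ at $\rho$, $\beta(1+\rho)^3$ at $-\rho$, and $\sigma^2$ at $0$. At even $x\ge2$ the exponential terms in (B.2) cancel, leaving

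$$
S(x)=(\beta+\sigma^2/2)\,x(x-1)+\beta\rho^2\,x(x+1).
$$

By (B.1), all the WV depend only on $\beta+\sigma^2/2$ and $\beta\rho^2$. We can vary $\rho$ while keeping these two numbers fixed. Adding fixed components covers $K>3$.

(b) Choose a compact interval $I\subset(0,1)$ on which $m$ dominates a positive multiple of Lebesgue measure. Müntz's theorem on an interval says that $\operatorname{span}\{\rho^{\lambda_i}\}$ is not dense in $L^1(I)$ when the $\lambda_i\geq0$ are distinct and $\sum_{\lambda_i>0}1/\lambda_i<\infty$ (Borwein and Erdélyi, 1997).

There is therefore a nonzero bounded function $\psi$ on $I$ that is orthogonal to $1,\rho,\rho^2$ and all $\rho^{2^j+1}$. For small $t>0$, the measure $m+t(1-\rho)^3\psi(\rho)\,d\rho$ is nonnegative. By (B.1) and (B.2), it has the same WV as $m$. ∎

## C Proof of Theorem 2.2

We first record some elementary bounds for $f=f_m$, where $m$ is any mixing measure. Since $|1-\rho e^{i\lambda}|^2=(1-\rho)^2+4\rho\sin^2(\lambda/2)$,

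$$
f(\lambda')\le f(\lambda)\le(\lambda'/\lambda)^2f(\lambda')\qquad(0<\lambda\le\lambda'\le\pi). \tag{C.1}
$$

Also, $G_j(\lambda)\le C\min\{(2^j\lambda)^2,(2^j\lambda)^{-2}\}$, and $G_j\ge c$ on $[2^{-j-1},2^{-j}]$. Together with $\Gamma(k)=\pi^{-1}\int_0^\pi(1-\cos k\lambda)f\,d\lambda$, these facts give

$$
\begin{gathered}
G_j(\lambda)f(\lambda)\le Cf(2^{-j})\min\{1,(2^j\lambda)^{-2}\},\\
cf(2^{-j})\le2^j\nu_j^2\le Cf(2^{-j}),\qquad \Gamma(2^j)\le Cf(2^{-j}).
\end{gathered} \tag{C.2}
$$

### C.1 Extrapolation of Laplace Transforms

**Lemma C.1.** *Let $D(x)=\int_{[0,\infty)}e^{-ux}\mu(du)$, where $\mu$ is a finite signed measure whose negative part is carried by at most $K$ points of $[0,u_0]$. Let $0<x_1<\dots<x_{2K+1}$ and $B:=\max_i|D(x_i)|$. Let $\ell_i^{(N)}$ be the Lagrange polynomials for $x_1,\dots,x_N$, and put*

$$
\Lambda(x):=\max_{N\in\{2K,2K+1\}}\sum_{i\le N}|\ell_i^{(N)}(x)|.
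$$

*Then:*

*(a) $|D(x)|\le\Lambda(x)B$ for $x>x_{2K+1}$;*

*(b) $D(x)\ge-e^{u_0x_{2K}}\Lambda(x)B$ for $0<x<x_1$.*

*Proof.* We use the formula of Harish-Chandra (1957) and Itzykson and Zuber (1980). For $\mathbf u,\mathbf x\in\mathbb R^N$,

$$
\det(e^{-u_kx_l})_{k,l\le N}=\frac{(-1)^{N(N-1)/2}}{\prod_{i<N}i!}\prod_{k<l}(u_l-u_k)(x_l-x_k)\;I_N(\mathbf u,\mathbf x),
$$

where

$$
I_N(\mathbf u,\mathbf x):=\int\exp\Big(-\sum_{k,l}u_kx_l|\Theta_{kl}|^2\Big)d\Theta>0
$$

and $d\Theta$ is the Haar probability measure on the unitary group of order $N$.

For distinct nodes $u_1,\dots,u_N\in[0,u_0]$, choose coefficients $b_i$ so that

$$
r(u):=e^{-ux}-\sum_{i\le N}b_ie^{-ux_i}
$$

vanishes at every node. Let $\mathbf x^{(i)}$ be $\mathbf x$ with $x_i$ replaced by $x$. Cramer's rule and the formula for a bordered determinant give

$$
b_i=\ell_i^{(N)}(x)\,\frac{I_N(\mathbf u,\mathbf x^{(i)})}{I_N(\mathbf u,\mathbf x)},\qquad
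r(u)=\frac{I_{N+1}((\mathbf u,u),(\mathbf x,x))}{N!\,I_N(\mathbf u,\mathbf x)}\prod_{k\le N}(u_k-u)\prod_{l\le N}(x-x_l).
$$

By continuity, these formulas define $b_i$ and $r$ for repeated nodes as well. Since $\sum_k|\Theta_{ki}|^2=1$, the ratio in $b_i$ is at most $1$ if $x>x_i$, and at most $e^{u_0x_i}$ if $0<x<x_i$.

Choose $K$ points of $[0,u_0]$ that carry the negative part of $\mu$, and use each twice as a node, so that $N=2K$. In both (a) and (b), we have $r\ge0$ everywhere and $r=0$ at these points. Hence

$$
D(x)-\sum_ib_iD(x_i)=\int r\,d\mu\ge0 .
$$

This proves (b) and the lower bound in (a).

For the upper bound in (a), add the node $0$, so that $N=2K+1$. Now $r\le0$ on $[0,\infty)$, and $r$ still vanishes at the $K$ points. Thus $D(x)\le\sum_ib_iD(x_i)$. ∎

### C.2 From Wavelet Variances to Moments

Let $\mu:=m'-m$, and define

$$
a_j:=2^j\nu_j^2(\mu),\qquad d_q(x):=\int\rho^x(1-\rho)^q\,\mu(d\rho)\quad(q=0,1,2).
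$$

The identities (B.1) hold for $\mu$ by linearity, with $d=d_0$. At integer arguments, $d_q=(-\Delta)^qd$.

For $x>0$, the atom at $\rho=0$ does not contribute to $d_q(x)$. After the substitution $\rho=e^{-u}$, Lemma C.1 therefore applies to each $d_q$, with $u_0=\log(1/\rho_0)$.

**Lemma C.2.** *There is an integer $J_0$, depending only on $K$, such that for all integers $k\ge0$ and $q\in\{0,1,2\}$,*

$$
|d_q(k)|\le C_*(k+1)^{-2-q}\max\{|a_j|:\ |j-\log_2(k+1)|\le J_0\}.
$$

*Proof. Step 1: one controlled value in each window.* Let $n\geq 1$ be a power of two. Consider the divided difference of $S$ at the $4+q$ nodes $n,2n,\dots,2^{3+q}n$. It is unchanged if we subtract $x^2S(n)/n^2$ from $S(x)$. By (B.1), the resulting value at a node $x$ is

$$
\frac{x^2}{2}\sum_{n<2^j\le x}2^{-j}a_j .
$$

The divided difference is thus at most $Cn^{-2-q}\max_{n<2^j\le32n}|a_j|$ in absolute value.

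A divided difference at a subset of an increasing sequence is a convex combination of the divided differences of the same order at consecutive terms of that sequence. This is Popoviciu's refinement identity; see de Boor (2005). Applied to the integers, it shows that our divided difference is a convex combination of the numbers $(-1)^qd_q(i)/(3+q)!$ with $n<i\le32n$. By the intermediate value theorem, there is a real $x\in[n,32n]$ with

$$
|d_q(x)|\le Cn^{-2-q}\max_{n<2^j\le32n}|a_j|. \tag{C.3}
$$

*Step 2: large lags.* Put $k_0:=64^{2K+1}$ and suppose that $k\ge k_0$. Choose a power of two $n_0$ with $k_0n_0\le k<2k_0n_0$. Apply (C.3) with $n=64^{i-1}n_0$ for $i=1,\dots,2K+1$.

The resulting points $x_i$ lie in $[n_0,k/2]$ and are at least $32n_0$ apart. Hence $\Lambda(k)\le(2K+1)k_0^{2K}$, and Lemma C.1(a) gives the claim.

*Step 3: small lags.* Apply (C.3) with $q=0$ and $n=2k_0\,64^{i-1}$ for $i=1,\dots,2K+1$. Let $B_0$ be the maximum of $|a_j|$ over all scales up to the largest one involved.

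Lemma C.1(b) gives $d(k)\ge-C_*B_0$ for $1\le k\le2k_0-2$. The same bound holds at $k=0$, because $d(0)=a_1$. On the other hand, (B.1) gives

$$
\sum_{k=0}^{2k_0-2}\binom{2k_0-k}{2}d(k)=S(2k_0)\le C_*B_0 .
$$

All the weights are at least one. Consequently $|d(k)|\le C_*B_0$ for $k\le2k_0-2$. Taking differences proves the claim for $k<k_0$. ∎

### C.3 From Moments to the Spectral Density

Write $z=e^{i\lambda}$ and $N=\lceil1/\lambda\rceil$. For every $\rho\in[0,1]$,

$$
f_\rho(\lambda)\sin(\lambda/2)=\operatorname{Im}\frac{e^{i\lambda/2}}{1-\rho z}
$$

and

$$
\frac1{1-\rho z}=\sum_{k<N}\rho^kz^k+\frac{z^N\rho^N}{1-z}-\frac{z^{N+1}\rho^N(1-\rho)}{(1-z)^2}+\frac{z^2}{(1-z)^2}\sum_{k\ge N}\rho^k(1-\rho)^2z^k .
$$

The last series converges absolutely, and the sum of the absolute values of its terms is at most one. Integrate against $\mu$ and use $|\sin((k+\frac12)\lambda)|\le(2k+1)\sin(\lambda/2)$. This gives

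$$
|f_\mu(\lambda)|\le\sum_{k<N}(2k+1)|d_0(k)|+\frac{C}{\lambda^2}|d_0(N)|+\frac C{\lambda^3}\Big(|d_1(N)|+\sum_{k\ge N}|d_2(k)|\Big).
$$

Now insert Lemma C.2. The first sum and the two boundary terms involve only scales with $2^j\lambda\le C_*$, and they give each $|a_j|$ a total weight of at most $C_*$. The last sum involves only scales with $2^j\lambda\ge1/C_*$, and it gives $|a_j|$ a weight of at most $C_*(2^j\lambda)^{-3}$. This proves (2.2).

For (2.3), put

$$
\varphi:=f_{m'}/f_m-1,\qquad e_j:=\nu_j^2(m')/\nu_j^2(m)-1,\qquad w(x):=\min(x^{1/2},x^{-1/2}).
$$

By (C.1) and (C.2),

$$
2^j\nu_j^2(m)\le C\max\{1,(2^j\lambda)^2\}f_m(\lambda). \tag{C.4}
$$

Thus (2.2) implies

$$
\sqrt\lambda\,|\varphi(\lambda)|\le C_*\sum_jw(2^j\lambda)\,2^{-j/2}|e_j|.
$$

Conversely, $e_j=(\pi\nu_j^2(m))^{-1}\int_0^\pi G_jf_m\varphi\,d\lambda$, so (C.2) implies

$$
2^{-j/2}|e_j|\le C\int_0^\pi w(2^j\lambda)\sqrt\lambda\,|\varphi(\lambda)|\,\frac{d\lambda}\lambda. \tag{C.5}
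$$

Both $\sum_jw(2^j\lambda)$ and $\int_0^\pi w(2^j\lambda)\,d\lambda/\lambda$ are bounded by an absolute constant. The Schur test gives both sides of (2.3). ∎

### C.4 Corollary 2.1 and Remark 2.1

*Proof of Corollary 2.1.* The model satisfies (C1) with $K+1$ in place of $K$. Apply (2.3) to $\theta$ and $\theta+tv$, divide by $t^2$, and let $t\to0$. The derivatives of $\log f_\theta(\lambda)$ are bounded uniformly in $\lambda$ near each fixed $\theta$. Dominated convergence therefore yields

$$
\sum_{j\ge1}2^{-j}(v^\intercal\nabla\log\nu_j^2)^2\ge C_*^{-1}\,v^\intercal\mathcal I(\theta)v .
$$

The matrix $\mathcal I(\theta)$ is positive definite by Theorem 2.1. Hence $A^\intercal\Omega A\succeq(2C_*)^{-1}\mathcal I(\theta)$ for large $J$.

It remains to show that $V\preceq C\Omega^{-1}$. For $y\in\mathbb R^J$, put $\varphi:=f_\theta\sum_jy_jG_j$. The Gaussian fourth-moment formula gives $y^\intercal Vy=(2/\pi)\|\varphi\|_2^2$.

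Define $e_j:=(\pi\nu_j^2)^{-1}\int_0^\pi G_jf_\theta\varphi\,d\lambda$. The bound (C.5) holds for any $\varphi$, so $\sum_j2^{-j}e_j^2\le C\|\varphi\|_2^2$. By the Cauchy–Schwarz inequality,

$$
\|\varphi\|_2^2=\pi\sum_jy_j\nu_j^2e_j\le C\,(y^\intercal\Omega^{-1}y)^{1/2}\|\varphi\|_2 .
$$

Thus $V\preceq C\Omega^{-1}$, and $\Xi_J\preceq C(A^\intercal\Omega A)^{-1}\preceq C_*\mathcal I(\theta)^{-1}$. ∎

*Verification of Remark 2.1.* Take $m$ to be Lebesgue measure on $[1/2,3/4]$. If the constant in (2.2) were independent of $K$, approximation by finitely supported measures would extend (2.2) to this $m$. That would contradict Proposition 2.1(b).

For the dependence on $\rho_0$, consider the sequence $d=(0,1,-3,3,-1,0,0,\dots)$. It has $S(2)=0$ and $S(n)=0$ for all $n\ge4$, so all its WV vanish.

For small $t>0$, let $\mu_t$ be the signed measure on $\{0,t,2t,3t,4t\}$ whose first five moments are $0,1,-3,3,-1$. Its masses are $O(t^{-4})$, so its later moments satisfy $\sum_{k\ge5}(2k+1)|d(k)|=O(t)$. It follows that $2^j\nu_j^2(\mu_t)=O(t)$ uniformly in $j$, while $f_{\mu_t}$ converges to a nonzero trigonometric polynomial. Taking $m'$ and $m$ to be the positive and negative parts of $\mu_t$ shows that the constant must diverge as $\rho_0\to0$. ∎

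## D Proof of Theorem 3.1

Let $\eta_j:=C_12^{j/2}\delta$, where $C_1$ is a large absolute constant chosen below. We take $c_0$ small enough that $\eta_j\le1/4$ for $j\le J$. Let $W_1,\dots,W_M$ be the Haar coefficients of the clean series on the pairs of blocks at scale $j$.

*Concentration of the clean coefficients.* For $y\in\mathbb R^M$, (C.2) gives

$$
\operatorname{Var}\Big(\sum_ly_lW_l\Big)\le Cf_m(2^{-j})\int_0^\pi\min\{1,(2^j\lambda)^{-2}\}\Big|\sum_ly_le^{il2^j\lambda}\Big|^2d\lambda\le C\nu_j^2|y|^2 .
$$

The last inequality follows by splitting the integral into periods and applying Parseval's identity.

The function $\chi$ is 2-Lipschitz. For $\nu=(1\pm\eta_j)\nu_j$, the average $M^{-1}\sum_i\chi(W_i/\nu)$ is therefore a $C/\sqrt M$-Lipschitz function of a standard Gaussian vector. By Gaussian concentration and a union bound, with probability at least $1-1/\log T$,

$$
\Big|\frac1M\sum_i\chi(W_i/\nu)-\mathbb E\chi(W_1/\nu)\Big|\le C\sqrt{\frac{\log\log T}{M}}\le C2^{j/2}\delta \tag{D.1}
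$$

for both values of $\nu$ and all $j\le J$.

*Ranges of the clean blocks.* For $j\ge2$, call a block *wide* if the range of its clean values exceeds $\frac34L2^{j/2}\nu_{j-1}$. At $j=1$, no block is wide.

By (C.1) and (C.2), we have $c\le\nu_{j-1}/\nu_j\le C$, and differences within a block have variance at most $C2^j\nu_{j-1}^2$. A block has at most $\varepsilon^{-2}$ points. It is therefore wide with probability at most $2\varepsilon^{-4}e^{-cL^2}$, which is at most $\varepsilon^4/2$ when $c_1$ is large.

We have $J\le2\log_2(1/\varepsilon)$. By Markov's inequality and a union bound, with probability at least $1-\varepsilon$, at most $\varepsilon M$ pairs contain a wide block at each scale $j\le J$.

*Induction on the scale.* Work on the intersection of these two events. If $j\ge2$, assume that $|\hat\nu_{j-1}/\nu_{j-1}-1|\le1/4$. Then $\kappa_j\le CL2^{j/2}\nu_j$, and every block that is not wide has clean range at most $\kappa_j$. Both statements are trivial for $j=1$.

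Let $p_i$ be the proportion of replaced observations in pair $i$. Then $M^{-1}\sum_ip_i\le2\varepsilon$.

Suppose that $p_i<1/4$ and that neither block of the pair is wide. The median of each observed block then lies within the range of its clean values. No unchanged observation is clipped, and every clipped replacement is within $2\kappa_j$ of the clean value. Hence $|\widetilde W_i-W_i|\le2\kappa_jp_i$.

At most $9\varepsilon M$ pairs fail these conditions. For $\nu=(1\pm\eta_j)\nu_j$, we conclude that

$$
\frac1M\sum_i|\chi(\widetilde W_i/\nu)-\chi(W_i/\nu)|\le\frac{8\kappa_j\varepsilon}{\nu}+9\varepsilon\le C2^{j/2}\delta. \tag{D.2}
$$

The constants in (D.1) and (D.2) do not depend on $C_1$. The function $s\mapsto\mathbb E\chi(\xi/s)$ has derivative at most $-c$ on $[3/4,5/4]$. For $C_1$ large, the average in the definition of $\hat\nu_j$ is thus above $\mathbb E\chi(\xi)$ at $(1-\eta_j)\nu_j$ and below it at $(1+\eta_j)\nu_j$. This average is nonincreasing in $\nu$, so $|\hat\nu_j/\nu_j-1|\le\eta_j$. ∎

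## E Properties of the Convex Estimator

### E.1 Proof of Theorem 4.1

Write $f=f_m$ and work on the event of Theorem 3.1. There $R(m)\le C\delta$, so $R(\hat m)\le C\delta$. Taking $c_0$ smaller if necessary, we obtain

$$
\Big|\frac{\nu_j^2(\hat m)}{\nu_j^2(m)}-1\Big|\le C2^{j/2}\delta\le\frac12\qquad(j\le J).
$$

By (C.1) and (C.2), it follows that $c\le\hat f/f\le C$ on $[2^{-J},\pi]$.

Fix $\lambda\ge2^{-J}$. For $j>J$, the same bounds give

$$
2^j|\nu_j^2(\hat m)-\nu_j^2(m)|\le C4^{j-J}f(2^{-J})\le C(2^j\lambda)^2f(\lambda).
$$

Apply (2.2), using (C.4) for $j\le J$. Since $2^{-J}\le C\delta^2$,

$$
\Big|\frac{\hat f(\lambda)}{f(\lambda)}-1\Big|\le C_*\Big(\delta\sum_{j\le J}2^{j/2}\min\{1,(2^j\lambda)^{-1}\}+\sum_{j>J}(2^j\lambda)^{-1}\Big)\le\frac{C_*\delta}{\sqrt\lambda}.
$$

The ratio $\hat f/f$ is bounded above and below on this range, so the same bound holds for its logarithm.

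For $\lambda<2^{-J}$, (C.1) gives

$$
|\log(\hat f(\lambda)/f(\lambda))|\le C+2\log(2^{-J}/\lambda).
$$

After multiplication by $\sqrt\lambda$, this is at most $C2^{-J/2}\le C\delta$. ∎

### E.2 Proof of Theorem 4.2

For $\lambda\in(0,\pi]$, choose $\rho$ with $1-\rho=\min(\lambda,1/2)$, and put $h_\lambda:=f_\rho/f_\rho(0)$. Then

$$
0<h_\lambda\le1,\qquad h_\lambda(\lambda)\ge c,\qquad\int_0^\pi h_\lambda\le C\lambda .
$$

If two covariance matrices satisfy $\Sigma'\succeq\Sigma\succeq I$, the Kullback–Leibler divergence of $\mathcal N(0,\Sigma')$ from $\mathcal N(0,\Sigma)$ is at most $\|\Sigma'-\Sigma\|_F^2/4$. By Parseval's identity, adding $\eta h_\lambda$ to a spectral density that is at least one therefore gives a divergence of at most $CT\eta^2\lambda$ for $T$ observations.

(a) Compare $1+h_\lambda$ with $1+(1+\eta)^2h_\lambda$, where $0<\eta\le1$. Their logarithms differ by at least $c\eta$ at frequency $\lambda$. For $\eta=c\min\{1,(T\lambda)^{-1/2}\}$, the divergence is small, and Le Cam's two-point bound gives the first term (Tsybakov, 2009, Chapter 2).

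For the second term, write the two processes as $X=Y+\zeta$ and $X'=(1+\eta)Y+\zeta'$. Here $Y$ has spectral density $h_\lambda$, and each of $\zeta,\zeta'$ is standard white noise independent of $Y$. Conditionally on $Y$, couple $X_t$ and $X_t'$ maximally, independently over $t$. Then

$$
\mathbb P(X_t\ne X_t')\le\eta\,\mathbb E|Y_t|\le C\eta\sqrt\lambda .
$$

Take $\eta=c\min\{1,\varepsilon/\sqrt\lambda\}$. By Markov's inequality, the two series differ at no more than $\varepsilon T$ times with probability at least $3/4$. On that event, the adversary can replace $X$ by $X'$. The observed laws under the two models are then within total variation distance $1/4$, and the two-point bound applies again. Taking the larger of the two terms proves (a).

(b) The term $\varepsilon$ follows from (a) with $\lambda=1$. For the other term, let $\lambda_i=b^{-i}$ for $1\le i\le N$, where $b$ is a large absolute constant and $N$ is the largest integer with $\lambda_N\ge T^{-1/2}$. Put

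$$
t:=c\sqrt{\frac{\log N}{T}},\qquad g_i:=1+t\lambda_i^{-1/2}h_{\lambda_i}.
$$

For large $T$, we have $1\le g_i\le2$. If $i<l$, evaluating the loss at $\lambda_l$ gives

$$
\mathcal L(g_i,g_l)\ge\tfrac12\,t\,\big(h_{\lambda_l}(\lambda_l)-b^{-1/2}\big)\ge c\,t .
$$

Each of these models has divergence at most $CTt^2$ from standard white noise. This is a small multiple of $\log N$ when the constant in $t$ is small. Since $N\ge c\log T$, Fano's inequality (Tsybakov, 2009, Chapter 2) completes the proof. ∎
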